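\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}

\title[A sharp form of Yau's rigidity theorem]{A sharp form of Yau's rigidity theorem via DDVV-type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed minimal submanifold $M^n$ of the unit sphere $\mathbb{S}^{n+p}$ with sectional curvature at least $\max\{\frac37,\frac{n+2p+2}{4(n+p+2)}\}$ is totally geodesic or covers a standardly embedded real, complex or quaternionic projective space. All three families attain the bound. This determines the optimal constant in Yau's rigidity theorem for a set of codimensions of density one half, and up to $O(1/p)$ for the others. The main tool is a DDVV-type inequality for symmetric matrices subject to a curvature bound.
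\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Curvature pinching for minimal submanifolds of spheres begins with the work of Simons \cite{Si68}.
Let $M^n\rightarrow\mathbb{S}^{n+p}$ $(n\geq2)$ be a minimal immersion of a closed connected manifold into the unit sphere, with sectional curvature $K$.
In 1975, Yau \cite{Ya75} proved that $M$ is totally geodesic if $K>\frac{p-1}{2p-1}$.
Itoh \cite{It75} reached the same conclusion from $K>\tau(n)$, where
$$\tau(m):=\frac{m}{2(m+1)}.$$
In 2012, Gu-Xu \cite{GX12} lowered Yau's constant to $\tau(p)$ for $p\geq3$. They used the DDVV inequality, proved by Lu \cite{Lu11} and Ge-Tang \cite{GT08}: real symmetric matrices $A_1,\cdots,A_p$ satisfy
\begin{equation}\label{DDVV}
\sum_{\alpha,\beta=1}^p\|[A_\alpha,A_\beta]\|^2\leq\Big(\sum_{\alpha=1}^p\|A_\alpha\|^2\Big)^2 .
\end{equation}
For pinching of the length of the second fundamental form, the sharp constant was recently found by Ge-Jia-Li \cite{GJL26}. See also Liu-Yang \cite{LY26} for an optimal condition on the eigenvalues of the Gram matrix of the shape operators.

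The problem considered here is to find the sharp constant for the sectional curvature.
Let $c(n,p)$ be the smallest number such that $K>c(n,p)$ forces $M^n\to\mathbb{S}^{n+p}$ to be totally geodesic. Then $c(p):=\sup_n c(n,p)$ is the optimal constant in Yau's theorem.
The Clifford hypersurfaces give $c(n,1)=0$. The Veronese manifolds give $c(n,p)=\tau(n)$ for $p\geq\frac12(n-1)(n+2)$, and $c(2)=\frac13$.
To our knowledge, no other value was known, and the best general bound was $c(n,p)\leq\tau(\min\{n,p\})$.

The natural examples are the standard minimal embeddings of the projective spaces $\mathbb{F}P^m$, $m\geq2$ (cf. \cite{Sa77}). Here $n=m\dim_{\mathbb R}\mathbb F$, and $m=2$ for the octonions. All of them satisfy
\begin{equation}\label{models}
p=\tfrac12(m-1)(n+2),\qquad \min K=\tau(m).
\end{equation}
Our main result, Theorem \ref{main}, shows that they are extremal once $m\geq6$: \emph{if
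\begin{equation}\label{pinch}
K\geq\max\Big\{\frac37,\ \frac{n+2p+2}{4(n+p+2)}\Big\},
\end{equation}
then $M$ is totally geodesic or covers a standard $\mathbb{R}P^m$, $\mathbb{C}P^m$ or $\mathbb{H}P^m$ with $m=1+\frac{2p}{n+2}$.}
Table \ref{table1} compares (\ref{pinch}) with the earlier constants.

\begin{table}[h]
\caption{Upper bounds for $c(n,p)$}\label{table1}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(n,p)$ & Yau & Gu-Xu & Itoh & (\ref{pinch}) & attained by\\
\hline
$(6,20)$ & $19/39$ & $10/21$ & $3/7$ & $3/7$ & $\mathbb{R}P^6$\\
\hline
$(12,35)$ & $34/69$ & $35/72$ & $6/13$ & $3/7$ & $\mathbb{C}P^6$\\
\hline
$(24,65)$ & $64/129$ & $65/132$ & $12/25$ & $3/7$ & $\mathbb{H}P^6$\\
\hline
$(14,48)$ & $47/95$ & $24/49$ & $7/15$ & $7/16$ & $\mathbb{C}P^7$\\
\hline
$(28,90)$ & $89/179$ & $45/91$ & $14/29$ & $7/16$ & $\mathbb{H}P^7$\\
\hline
\end{tabular}
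\end{table}

As a consequence (Corollary \ref{optimal}), for every integer $m\geq6$,
$$c(p)=\frac{m}{2(m+1)}\quad\text{if}\quad (m-1)(m+2)\leq 2p\leq (m-1)(m+3).$$
In general $c(p)=\frac12-\frac1{\sqrt{8p}}+O(\frac1p)$, whereas the bounds of Yau and Gu-Xu are $\frac12-O(\frac1p)$.
Theorem \ref{allnp} also lowers the bound $\tau(\min\{n,p\})$ for every pair $(n,p)$ with $p\geq2$ at which it was not known to be sharp.

Our argument has a parallel in the method by which Ge-Li-Zhou \cite{GLZ21} extended (\ref{DDVV}) to arbitrary matrices. They split each matrix $X_r$ into a Hermitian part $X_r^1$ and a skew-Hermitian part $X_r^2$, and the mixed terms collect into the single matrix
$\sum_r[X_r,X_r^*]=-2\sum_r[X^1_r,X^2_r]$.
In Section \ref{sec3} we apply an analogous splitting to products of the shape operators with a square root of the curvature. The Hermitian parts then measure the loss in Yau's curvature estimate, and the mixed terms can be computed from the traceless Ricci tensor (see Remark \ref{idea}). So the loss in Yau's estimate controls the failure of $M$ to be Einstein. This is exactly the error term in the identity of Section \ref{sec2}. Section \ref{sec4} combines the two with Simons' formula.

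The following questions remain unanswered.
\begin{itemize}
\item[(1)] Can the number $\frac37$ be removed from (\ref{pinch})? This would characterize $\mathbb{F}P^m$ for $2\leq m\leq5$, including the Cayley plane.
\item[(2)] Does $c(p)=\tau(m)$ also hold for $(m-1)(m+3)<2p<m(m+3)$?
\end{itemize}

\section{DDVV-type identity for traceless symmetric matrices}\label{sec2}
Write $\ip XY=\tr(XY^t)$ and $\|X\|^2=\ip XX$. Throughout, $A_1,\cdots,A_p$ are real symmetric $n\times n$ matrices of trace zero. Put
$$S=\sum_\alpha\|A_\alpha\|^2,\qquad \Lambda=\sum_{\alpha,\beta}\ip{A_\alpha}{A_\beta}^2,\qquad J=\sum_{\alpha,\beta}\|[A_\alpha,A_\beta]\|^2,$$
$$B=\sum_\alpha A_\alpha^2,\qquad B_0=B-\frac SnI,\qquad m_0=1+\frac{2p}{n+2}.$$
Let $\lambda$ be the largest eigenvalue of the Gram matrix $(\ip{A_\alpha}{A_\beta})$. We first recall the estimates behind the theorems of Itoh and Gu-Xu.

\begin{lem}\label{known}
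We have $S^2\leq p\Lambda$, with equality exactly when the Gram matrix is scalar. Moreover $J\leq\min\{n,p\}\Lambda$.
\end{lem}
\begin{proof}
The first claim is the Cauchy-Schwarz inequality for the eigenvalues of the Gram matrix. Together with (\ref{DDVV}) it gives $J\leq p\Lambda$.

After an orthogonal change of the tuple and removal of zero matrices, $A_\alpha=\sqrt{\lambda_\alpha}E_\alpha$ with $E_\alpha$ orthonormal. If $E_\alpha$ has eigenvalues $x_i$, the sum of $\|[E_\alpha,E]\|^2$ over an orthonormal basis $\{E\}$ of the symmetric matrices equals $\sum_{i<j}(x_i-x_j)^2=n$. Since $2\lambda_\alpha\lambda_\beta\leq\lambda_\alpha^2+\lambda_\beta^2$, we get $J\leq\sum_{\alpha,\beta}\lambda_\alpha^2\|[E_\alpha,E_\beta]\|^2\leq n\Lambda$.
\end{proof}

Define
$$H_{ijkl}=\sum_\alpha(A_\alpha)_{ij}(A_\alpha)_{kl},\qquad \sigma_{ijkl}=\tfrac13(H_{ijkl}+H_{iklj}+H_{iljk}),$$
$$\varepsilon_{ijkl}=\tfrac13(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{lj}+\delta_{il}\delta_{jk}),\qquad \sigma_0=\sigma-\frac{2S}{n(n+2)}\varepsilon .$$
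Thus $\sigma$ and $\varepsilon$ are the totally symmetric tensors of the quartic forms $\sum_\alpha\ip{A_\alpha v}v^2$ and $|v|^4$. The next identity is a tensor version of the averaging over unit vectors used, for example, by Montiel-Ros-Urbano \cite{MRU86}. We claim no novelty for it.

\begin{lem}\label{identity}
We have
\begin{equation}\label{Jid}
J=\Lambda+\frac{2S^2}{n+2}+2\|B_0\|^2-3\|\sigma_0\|^2 .
\end{equation}
In particular, $J\leq m_0\Lambda+2\|B_0\|^2$.
\end{lem}
\begin{proof}
For a unit vector $v$, set
\begin{equation}\label{atheta}
a(v)=\sum_{\alpha,\beta}\ip{A_\alpha}{A_\beta}\ip{A_\alpha v}{A_\beta v},\qquad
\theta(v)=\sum_{\alpha,\beta}\ip{A_\alpha v}{A_\beta A_\alpha A_\beta v}.
\end{equation}
In any orthonormal basis, $\sum_{j,k,l}H_{ijkl}^2=a(e_i)$ and $\sum_{j,k,l}H_{ijkl}H_{iljk}=\theta(e_i)$. Permuting $j,k,l$ cyclically, we obtain
\begin{equation}\label{row}
a(e_i)+2\theta(e_i)=3\sum_{j,k,l}\sigma_{ijkl}^2\geq0 .
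\end{equation}
Now $\sum_ia(e_i)=\Lambda$, and expanding the commutators gives $J=2\|B\|^2-2\sum_i\theta(e_i)$. Hence
$$J=\Lambda+2\|B\|^2-3\|\sigma\|^2.$$
Since $\ip\sigma\varepsilon=\sum_{i,j}\sigma_{iijj}=\frac23S$ and $\|\varepsilon\|^2=\frac13n(n+2)$, we have
$$3\|\sigma\|^2=3\|\sigma_0\|^2+\frac{4S^2}{n(n+2)}.$$
Together with $\|B\|^2=\|B_0\|^2+S^2/n$, this proves (\ref{Jid}). The last claim follows from $S^2\leq p\Lambda$.
\end{proof}

\begin{rem}
The term $\|B_0\|^2$ cannot be dropped. For $p=n-1$ and $A_\alpha=e_\alpha e_n^t+e_ne_\alpha^t$, one finds $J=\frac{n-2}2\Lambda$, while $m_0<3$. So the curvature hypothesis has to be used to absorb this term.
\end{rem}

\section{DDVV-type inequality for matrices with a curvature bound}\label{sec3}
Let $\kappa>0$. We call the tuple $(A_1,\cdots,A_p)$ \emph{$\kappa$-admissible} if
\begin{equation}\label{adm}
\kappa+\sum_\alpha\big(\ip{A_\alpha u}u\ip{A_\alpha v}v-\ip{A_\alpha u}v^2\big)\geq0
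\end{equation}
for all orthonormal $u,v\in\mathbb{R}^n$. Put $b=(n-1)\kappa$ and
$$D_\alpha=n\kappa\|A_\alpha\|^2-\sum_\beta\ip{A_\alpha}{A_\beta}^2-\frac12\sum_\beta\|[A_\alpha,A_\beta]\|^2,$$
\begin{equation}\label{Ddef}
D=\sum_\alpha D_\alpha=n\kappa S-\Lambda-\frac12J .
\end{equation}
Part (1) of the next theorem is the classical estimate on which Yau's proof rests. Part (2) is new.

\begin{thm}\label{deficit}
Let $(A_1,\cdots,A_p)$ be $\kappa$-admissible.
\begin{enumerate}
\item For every $\alpha$ we have $D_\alpha\geq0$.
\item If $\lambda\leq n\kappa$, then
\begin{equation}\label{key}
(n\kappa-\lambda)^2\|B_0\|^4\leq 4b^2D^2+12\lambda bD\|B_0\|^2 .
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
Consider the following self-adjoint operators on symmetric matrices:
$$\cH(Y)=\sum_\beta\ip{A_\beta}YA_\beta,\qquad \Phi(Y)=\sum_\beta A_\beta YA_\beta,$$
$$\cT(Y)=\kappa\big((\tr Y)I-Y\big)+\cH(Y)-\Phi(Y).$$
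The operator $\cH$ has the same nonzero eigenvalues as the Gram matrix, and $\cH(I)=0$.

For a unit vector $v$, the matrix $\cT(vv^t)$ annihilates $v$. For a unit vector $u\perp v$, the number $\ip{\cT(vv^t)u}u$ is the left side of (\ref{adm}). Therefore $\cT(vv^t)\geq0$. Summing over an orthonormal basis gives
\begin{equation}\label{P}
P:=\cT(I)=bI-B\geq0,\qquad\text{so that}\qquad 0\leq B\leq bI .
\end{equation}

For each $\alpha$, choose an orthonormal eigenbasis $v_{\alpha1},\cdots,v_{\alpha n}$ of $A_\alpha$, with eigenvalues $x_{\alpha j}$. Let $R_{\alpha j}$ be the positive semi-definite square root of $\cT(v_{\alpha j}v_{\alpha j}^t)$, and set
$$U_{\alpha j}=R_{\alpha j}A_\alpha,\qquad V_{\alpha j}=x_{\alpha j}R_{\alpha j},\qquad Z^{\pm}_{\alpha j}=U_{\alpha j}\pm V_{\alpha j}.$$
By the linearity of $\cT$,
\begin{equation}\label{UV}
\begin{gathered}
\sum_jU_{\alpha j}^tU_{\alpha j}=A_\alpha PA_\alpha,\qquad
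\sum_jV_{\alpha j}^tV_{\alpha j}=\cT(A_\alpha^2),\\
\sum_jU_{\alpha j}^tV_{\alpha j}=A_\alpha\cT(A_\alpha).
\end{gathered}
\end{equation}
The first two matrices both have trace $\ip P{A_\alpha^2}$. Hence
\begin{equation}\label{Zminus}
\begin{aligned}
\frac12\sum_j\|Z^-_{\alpha j}\|^2&=\ip P{A_\alpha^2}-\ip{A_\alpha}{\cT(A_\alpha)}\\
&=n\kappa\|A_\alpha\|^2-\ip{A_\alpha}{\cH(A_\alpha)}-\ip B{A_\alpha^2}+\ip{A_\alpha}{\Phi(A_\alpha)}\\
&=D_\alpha .
\end{aligned}
\end{equation}
This proves (1).

For (2) we omit the indices, and let $\sum$ run over all pairs $(\alpha,j)$. By (\ref{UV}), the mixed products of $Z^-$ and $Z^+$ add up to
\begin{equation}\label{mixed}
\begin{aligned}
\frac12\sum\big((Z^-)^tZ^++(Z^+)^tZ^-\big)&=\sum(U^tU-V^tV)=\Phi(P)-\cT(B)\\
&=bB-\Phi(B)-\kappa(SI-B)-\cH(B)+\Phi(B)\\
&=n\kappa B_0-\cH(B_0).
\end{aligned}
\end{equation}
Take the inner product with $B_0$. By (\ref{Zminus}) and the Cauchy-Schwarz inequality,
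\begin{equation}\label{CS}
(n\kappa-\lambda)\|B_0\|^2\leq\sum\ip{Z^-}{Z^+B_0}\leq\sqrt{2D}\,\Big(\sum\|Z^+B_0\|^2\Big)^{1/2}.
\end{equation}

It remains to bound the last sum. Put $E=\sum(U^tV+V^tU)$. Then $\sum(Z^+)^tZ^+=\sum(Z^-)^tZ^-+2E$, so
\begin{equation}\label{Zplus}
\sum\|Z^+B_0\|^2=\sum\|Z^-B_0\|^2+2\ip E{B_0^2}.
\end{equation}
By (\ref{P}), the eigenvalues of $B_0$ lie in $[-b,b]$. So the first term on the right is at most $2b^2D$. For a unit vector $v$, formulas (\ref{UV}) and (\ref{atheta}) give
$$\ip{Ev}v=2\sum_\alpha\ip{A_\alpha v}{\cT(A_\alpha)v}=-2\kappa\ip{Bv}v+2a(v)-2\theta(v).$$
By (\ref{row}), we have $-2\theta(v)\leq a(v)$. Also $a(v)\leq\lambda\sum_\alpha|A_\alpha v|^2\leq\lambda b$. Thus $E\leq3\lambda bI$, and (\ref{Zplus}) yields
$$\sum\|Z^+B_0\|^2\leq2b^2D+6\lambda b\|B_0\|^2 .$$
Inserting this into (\ref{CS}) and squaring gives (\ref{key}).
\end{proof}

\begin{rem}\label{idea}
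Suppose that the left side of (\ref{adm}) can be written as $\sum_\mu\ip{\omega_\mu u}v^2$ with skew-symmetric matrices $\omega_\mu$. Split each matrix $X=\omega_\mu A_\alpha$ into its symmetric part $X^1$ and its skew-symmetric part $X^2$, as in \cite{GLZ21}. Then (\ref{Zminus}) and (\ref{mixed}) read
$$D=2\sum\|X^1\|^2,\qquad n\kappa B_0-\cH(B_0)=-\sum[X,X^t]=2\sum[X^1,X^2].$$
In general such $\omega_\mu$ need not exist, and $Z^-$, $Z^+$ take over the roles of $X^1$, $X^2$.
\end{rem}

\begin{cor}\label{absorb}
Let $m>0$ be real and $\kappa=1-\tau(m)=\frac{m+2}{2(m+1)}$. Suppose that $(A_1,\cdots,A_p)$ is $\kappa$-admissible, $\lambda\leq\frac n{m+1}$ and $B_0\neq0$.
\begin{enumerate}
\item If $m\geq6$, then $(m+1)D>\|B_0\|^2$.
\item If $m\geq\frac{19}{10}$, then $(m+1)D>\frac1{10}\|B_0\|^2$.
\end{enumerate}
\end{cor}
\begin{proof}
Put $t=(m+1)D/\|B_0\|^2\geq0$ and $\rho=\frac{m+2}{m+1}$. We have $n\kappa-\lambda\geq\frac{nm}{2(m+1)}$ and $b\leq\frac12n\rho$. So (\ref{key}) gives
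$$m^2\leq4\rho^2t^2+24\rho t.$$
If $m\geq6$ and $t\leq1$, then $\rho\leq\frac87$ and the right side is less than $33$, while $m^2\geq36$. If $m\geq\frac{19}{10}$ and $t\leq\frac1{10}$, then $\rho<1.35$ and the right side is less than $3.4$, while $m^2\geq3.61$. Both cases are impossible.
\end{proof}

\section{Yau-type rigidity for minimal submanifolds}\label{sec4}
Let $x:M^n\to\mathbb{S}^{n+p}$ be a minimal immersion of a closed connected manifold, with second fundamental form $h$. We apply the previous sections at each point to the shape operators $A_\alpha=A_{\xi_\alpha}$ of an orthonormal normal frame. By the Gauss equation, $K\geq\tau(m)$ means that these tuples are $\kappa$-admissible with $\kappa=\frac{m+2}{2(m+1)}$, and $-B_0$ is the traceless Ricci tensor.

Simons' formula \cite{Si68} states that
\begin{equation}\label{Simons}
\ip{\Delta h}{\xi_\alpha}=nA_\alpha-\sum_\beta\ip{A_\alpha}{A_\beta}A_\beta-\sum_\beta[A_\beta,[A_\beta,A_\alpha]].
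\end{equation}
Thus $\frac12\Delta S=|\nabla h|^2+nS-\Lambda-J$. We eliminate $nS$ by (\ref{Ddef}) and integrate. This gives the following form of Yau's integral formula:
\begin{equation}\label{Yau}
\int_M\Big((m+2)|\nabla h|^2+2(m+1)D+m\Lambda-J\Big)=0 .
\end{equation}

The next lemma supplies the bound on $\lambda$ required in Corollary \ref{absorb}. The idea of applying Simons' formula to the largest eigenvalue of the Gram matrix is taken from Lu \cite{Lu11}.

\begin{lem}\label{apriori}
Suppose that $K\geq\tau(m)$ for a real number $m>0$, and that $M$ is not totally geodesic. Then $m\leq\min\{n,p\}$, and $\lambda\leq\frac n{m+1}$ at every point.
\end{lem}
\begin{proof}
If $m>\min\{n,p\}$, then by Lemma \ref{known} and $D\geq0$ the integrand of (\ref{Yau}) is nonnegative, and it is positive where $h\neq0$. This proves the first claim.

Let $\|A_\xi\|^2$ attain its maximum $\lambda_*=\max_M\lambda>0$ on the unit normal bundle at a vector $\xi_1$ over a point $q$. Then $\xi_1$ is an eigenvector of the Gram matrix, so $\sum_\beta\ip{A_1}{A_\beta}^2=\lambda_*^2$ at $q$. Extend $\xi_1$ by parallel transport along the geodesics from $q$. At $q$ we then have $\nabla^\perp\xi_1=0$ and $\Delta^\perp\xi_1=0$, and (\ref{Simons}) gives
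$$\begin{aligned}
0\geq\frac12\Delta\|A_1\|^2&\geq n\lambda_*-\lambda_*^2-\sum_\beta\|[A_1,A_\beta]\|^2\\
&=2D_1+\lambda_*^2-n(2\kappa-1)\lambda_* .
\end{aligned}$$
Since $D_1\geq0$ and $2\kappa-1=\frac1{m+1}$, we get $\lambda_*\leq\frac n{m+1}$.
\end{proof}

For the equality case we use the theorem of Little \cite{Li76} and Sakamoto \cite{Sa77}: \emph{a closed connected immersed submanifold of a Euclidean space, of dimension at least two, whose geodesics are all plane curves, covers either a round sphere or, up to a similarity, a standardly embedded projective space $\mathbb{F}P^r$, $r\geq2$.}

\begin{thm}\label{main}
Let $M^n\to\mathbb{S}^{n+p}$ $(n\geq2,\ p\geq1)$ be a minimal immersion of a closed connected manifold with
$$K\geq\max\Big\{\frac37,\ \frac{n+2p+2}{4(n+p+2)}\Big\}.$$
Then one of the following holds.
\begin{enumerate}
\item $M$ is totally geodesic.
\item The number $m=1+\frac{2p}{n+2}$ is an integer at least $6$, and $M$ covers the standard minimal $\mathbb{R}P^m$, $\mathbb{C}P^m$ or $\mathbb{H}P^m$ in $\mathbb{S}^{n+p}$.
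\end{enumerate}
\end{thm}
\begin{proof}
Put $m=\max\{6,m_0\}$. The hypothesis is exactly $K\geq\tau(m)$. Assume that $M$ is not totally geodesic. By (\ref{Jid}),
\begin{equation}\label{sum}
\begin{aligned}
2(m+1)D+m\Lambda-J={}&2\big((m+1)D-\|B_0\|^2\big)+(m-m_0)\Lambda\\
&+\frac2{n+2}(p\Lambda-S^2)+3\|\sigma_0\|^2 .
\end{aligned}
\end{equation}
The first term on the right is nonnegative. This follows from $D\geq0$ where $B_0=0$, and from Lemma \ref{apriori} and Corollary \ref{absorb}(1) elsewhere. The other three terms are nonnegative as well.

By (\ref{Yau}), we conclude that $\nabla h=0$ and that all four terms vanish. In particular $S$ is a positive constant, and $m=m_0$. By Lemma \ref{known}, the Gram matrix is a positive scalar matrix, so $x(M)$ lies in no proper great subsphere.

Since $\sigma_0=0$, we have $|h(v,v)|^2=s|v|^4$ for the constant $s=\frac{2S}{n(n+2)}$. Differentiating in $v$ gives $A_{h(v,v)}v=sv$ for unit vectors $v$. Regard a unit speed geodesic $\gamma$ of $M$ as a curve in $\mathbb{R}^{n+p+1}$. Then $\gamma''=h(\gamma',\gamma')-\gamma$, and $\nabla h=0$ gives
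$$\gamma'''=-(1+s)\gamma'.$$
So $\gamma$ is a circle, and the theorem of Little and Sakamoto applies.

As $\Delta x=-nx$, the centroid of $x(M)$ is the origin. A round sphere in $\mathbb{S}^{n+p}$ with this centroid is totally geodesic, which we have excluded. The centroid of a standard $\mathbb{F}P^r$ is the centre of the sphere in which it is minimal. Hence $x(M)$ is a standard minimal $\mathbb{F}P^r$ in $\mathbb{S}^{n+p}$. It lies in no proper great subsphere, so (\ref{models}) gives $r=m_0\geq6$. This also excludes the Cayley plane.
\end{proof}

\begin{rem}
By (\ref{models}), all the submanifolds in (2) satisfy the hypothesis, and $\min K$ equals the pinching constant. Therefore $c(n,p)=\tau(m)$ whenever $m\geq6$ is an integer, $n\in\{m,2m,4m\}$ and $p=\frac12(m-1)(n+2)$.
\end{rem}

We now pass to the constant that depends on the codimension alone.

\begin{cor}\label{optimal}
The optimal constant $c(p)$ in Yau's theorem has the following properties.
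\begin{enumerate}
\item If $m\geq6$ is an integer and $(m-1)(m+2)\leq2p\leq(m-1)(m+3)$, then $c(p)=\frac m{2(m+1)}$.
\item If $p\geq20$, then
$$\frac12-\frac1{\sqrt{8p+9}-1}<c(p)\leq\frac12-\frac1{\sqrt{8p+9}+1}.$$
\end{enumerate}
\end{cor}
\begin{proof}
Suppose that $M$ is not totally geodesic and $K\geq\tau(\mu)$ for a real number $\mu>6$. If $\mu>m_0$, then Theorem \ref{main} and (\ref{models}) give $\min K=\tau(m_0)<\tau(\mu)$, which is impossible. So $\mu\leq m_0$. Together with Lemma \ref{apriori}, this says that
\begin{equation}\label{np}
2p\geq(\mu-1)(n+2),\qquad n\geq\mu .
\end{equation}

(1) If $\min K>\tau(m)$, we may take $\mu>m$. Then $n\geq m+1$, and (\ref{np}) gives $2p>(m-1)(m+3)$, a contradiction. Thus $c(p)\leq\tau(m)$. The standard $\mathbb{R}P^m$ in a great subsphere of $\mathbb{S}^{m+p}$ gives the reverse inequality.

(2) Let $\mu_p=\frac12(\sqrt{8p+9}-1)\geq6$, so that $2p=(\mu_p-1)(\mu_p+2)$. By (\ref{np}) we have $\mu\leq\mu_p$, and hence $c(p)\leq\tau(\mu_p)$. The standard $\mathbb{R}P^m$ with $m=\lfloor\mu_p\rfloor$ gives $c(p)\geq\tau(m)>\tau(\mu_p-1)$. These are the stated bounds.
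\end{proof}

For $p<\frac12(n-1)(n+2)$, the constant of Theorem \ref{main} is smaller than $\tau(\min\{n,p\})$ as soon as $\min\{n,p\}\geq7$. Combining our estimate with Lemma \ref{known} gives an improvement in low dimensions and codimensions too. We do not claim that this last constant is optimal.

\begin{thm}\label{allnp}
Let $n\geq3$ and $2\leq p<\frac12(n-1)(n+2)$. Put $N=\min\{n,p\}$ and $m=\frac1{10}(9N+m_0)$. Then $m<N$, and every closed connected minimal submanifold $M^n$ of $\mathbb{S}^{n+p}$ with $K\geq\tau(m)$ is totally geodesic.
\end{thm}
\begin{proof}
The upper bound on $p$ gives $m_0<n$, and $np>n+2$ gives $m_0<p$. Thus $m_0<m<N$, and also $m\geq\frac{19}{10}$. Suppose that $M$ is not totally geodesic. Lemmas \ref{known} and \ref{identity} give
$$J\leq\frac9{10}N\Lambda+\frac1{10}\big(m_0\Lambda+2\|B_0\|^2\big)=m\Lambda+\frac15\|B_0\|^2 .$$
Where $B_0\neq0$, Lemma \ref{apriori} and Corollary \ref{absorb}(2) now show that $2(m+1)D+m\Lambda-J>0$. Where $B_0=0$, the same expression is at least $(m-m_0)\Lambda$. So the integrand of (\ref{Yau}) is nonnegative, and it is positive wherever $h\neq0$. This is a contradiction.
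\end{proof}

\end{document}
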